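\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\Ga}{{\mathbf{G}}_{\rm{a}}}
\newcommand{\Gm}{{\mathbf{G}}_{\rm{m}}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\sm}{{\rm{sm}}}
\newcommand{\red}{{\rm{red}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\R}{R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{CENTRALIZERS OF COMPLETELY REDUCIBLE SUBGROUPS OVER IMPERFECT FIELDS}}
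\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over any field, the smooth centralizer and the smooth normalizer of a smooth completely reducible subgroup of a connected reductive group are completely reducible. This answers a question of Uchiyama in its rational form.
\end{abstract}

\tableofcontents

\section{Introduction}

Complete reducibility, in the sense of Serre \cite{serre}, extends the notion of a semisimple representation from $\GL_n$ to all reductive groups. One expects the standard facts about semisimple representations to extend with it, among them the fact that the commutant of a semisimple representation again acts semisimply. Over algebraically closed fields this expectation was confirmed by Bate, Martin, and R\"ohrle \cite[Cors.\,3.16, 3.17]{bmr05}, and the case of perfect fields follows. In this paper we treat imperfect fields.

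We first fix terminology. Let $k$ be a field, with separable closure $k_s$ and algebraic closure $\kbar$, and let $G$ be a connected reductive $k$-group.

\begin{definition}
\label{crdef}
A closed $k$-subscheme $X \subset G$ is {\em $G$-completely reducible over $k$} (briefly, {\em $G$-cr over $k$}) if every parabolic $k$-subgroup of $G$ containing $X$ has a Levi $k$-subgroup containing $X$.
\end{definition}

The case of interest is that of a smooth subgroup $X$, but the extra generality will be convenient. When $G = \GL_n$, the condition says that $k^n$ is a semisimple representation of $X$.

Every $k$-group scheme $M$ of finite type has a largest smooth closed $k$-subgroup $M^{\sm}$. It is the $k$-descent of the Zariski closure of $M(k_s)$, and its formation commutes with separable field extension \cite[Lem.\,C.4.1]{cgp}. For a closed $k$-subgroup scheme $H \subset G$, we call
\[
Z(H) := Z_G(H)^{\sm}, \qquad N(H) := N_G(H)^{\sm}
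\]
the {\em smooth centralizer} and the {\em smooth normalizer} of $H$. We use the notation $Z(X)$ for arbitrary closed subschemes $X$ as well.

The argument of \cite{bmr05} rests on the reductivity of the centralizer of a completely reducible subgroup, which in turn comes from Richardson's work on closed orbits \cite{richardson}. Over imperfect fields this reductivity is false. Recall that a smooth connected unipotent $k$-group is {\em wound} if it has no $k$-subgroup isomorphic to $\Ga$.

\begin{example}
\label{woundexample}
Let $k$ be imperfect of characteristic $p$, let $a \in k - k^p$, and put $\alpha := a^{1/p}$ and $k' := k(\alpha)$. Let $G \simeq \PGL_p$ be the projective linear group of the $k$-vector space $k'$, and let $H$ be the subgroup of order $p$ generated by multiplication by $\alpha$. No nonzero proper $k$-subspace of $k'$ is stable under $H$, so $H$ is $G$-cr over $k$. If a linear automorphism $g$ of $k' \otimes_k k_s$ satisfies $g\alpha g^{-1} = c\alpha$ with $c \in k_s^{\times}$, then $c^p = 1$, so $c = 1$. Hence $Z(H) = \R_{k'/k}(\Gm)/\Gm$, a wound unipotent group of dimension $p-1$.
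\end{example}

Uchiyama \cite{uchiyama1, uchiyama2} asked whether the centralizer of a smooth $k$-subgroup that is $G$-cr over $k$ is nevertheless always $G$-cr over $k$. Using the centre theorem for spherical buildings, he proved in \cite{uchiyama2} that it is so when the centralizer is reductive. Our main result requires no hypothesis on the centralizer. It also shows that a unipotent radical can only arise as in Example \ref{woundexample}, that is, as a wound group.

\begin{theorem}
\label{maintheorem}
Let $G$ be a connected reductive group over a field $k$, and let $H \subset G$ be a smooth closed $k$-subgroup that is $G$-cr over $k$. Then
\begin{itemize}
\item[(i)] the smooth centralizer $Z(H)$ is $G$-cr over $k$;
\item[(ii)] every smooth closed $k$-subgroup of $N(H)$ containing both $H$ and $Z(H)$ is $G$-cr over $k$;
\item[(iii)] the $k$-unipotent radical of $Z(H)^0$ is wound.
\end{itemize}
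Conversely, if $H$ is any smooth closed $k$-subgroup such that $N(H)$ is $G$-cr over $k$, then $H$ is $G$-cr over $k$.
\end{theorem}

The smoothness of $H$ cannot be dropped from (i), even over an algebraically closed field; see Appendix \ref{hypsection}.

The question has a second reading, in which the centralizer is the full group $Z_G(H)(\kbar)$. This group need not be defined over $k$. It lies in the group of $\kbar$-points of a $k$-subgroup precisely when the reduced scheme $Z_G(H)_{\red}$ lies in that subgroup, so the question becomes whether $Z_G(H)_{\red}$ is $G$-cr over $k$. Theorem \ref{maintheorem} answers this whenever $Z_G(H)(\kbar)$ is defined over $k$. Without that assumption, we prove the following.

\begin{theorem}
\label{geometrictheorem}
In the situation of Theorem $\ref{maintheorem}$, suppose that the characteristic of $k$ is not a bad prime for any simple factor of $G_{\kbar}$ of exceptional type. Then $Z_G(H)_{\red}$ is $G$-cr over $k$.
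\end{theorem}

\begin{remark}
Theorem \ref{geometrictheorem} covers the classical groups in every characteristic. We do not settle the second reading when $G$ has an exceptional factor in bad characteristic and, in addition, $Z_G(H)(\kbar)$ is not defined over $k$. Theorem \ref{maintheorem} has no such restriction.
\end{remark}

What replaces reductivity in our proofs is a symmetry property. For a cocharacter $\lambda$ of $G$, let $U(\lambda) \subset G$ be the subgroup contracted to $1$ under conjugation by $\lambda(t)$ as $t \to 0$.

\begin{proposition}
\label{symmetryintro}
Let $X \subset G$ be a closed $k$-subscheme that is $G$-cr over $k$, and let $\lambda$ be a $k$-cocharacter of $Z(X)$. Then $Z(X) \cap U(\lambda)$ is trivial if and only if $Z(X) \cap U(-\lambda)$ is trivial.
\end{proposition}

The idea is as follows. The $k$-points of these two groups parametrize the Levi subgroups containing $X$ in two opposite parabolic subgroups. We show that any two parabolic subgroups containing $X$ are defined by {\em commuting} cocharacters centralizing $X$ (Lemma \ref{commonlevi}), and this lets us transport the uniqueness of the Levi subgroup from one side to the other. The lemma is a group-theoretic form of the principle that a completely reducible convex subcomplex of a spherical building is itself a building; compare \cite[\S2]{serre} and \cite[\S3.10]{kleinerleeb}.

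The paper is arranged as follows. In \S\ref{levisection} we study Levi subgroups containing a given subscheme, and in \S\ref{symmetrysection} we deduce Proposition \ref{symmetryintro}. In \S\ref{centresection} we record the consequences of the centre theorem that we need. Theorem \ref{maintheorem} is proved in \S\ref{proofsection}, and Theorem \ref{geometrictheorem} in \S\ref{geometricsection}.

\section{Levi subgroups containing a subscheme}
\label{levisection}

In this section we prove three lemmas on Levi subgroups, of which Lemma \ref{commonlevi} is the essential one. Throughout, cocharacters are defined over the ground field, and intersections and containments are scheme-theoretic.

For a cocharacter $\lambda$ of $G$, let $P(\lambda)$ be the subgroup of points $g$ for which
\[
c_\lambda(g) := \lim_{t \to 0} \lambda(t)g\lambda(t)^{-1}
\]
exists, and let $L(\lambda)$ be the centralizer of $\lambda$. The map $c_\lambda\colon P(\lambda) \to L(\lambda)$ is a homomorphism with kernel $U(\lambda)$, and it is the identity on $L(\lambda)$. We use the following standard facts; see \cite[\S\S2.1, 2.2]{cgp} and \cite[\S20]{borel}.

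\begin{itemize}
\item[(D1)] The pairs $(P(\lambda), L(\lambda))$ are exactly the pairs consisting of a parabolic $k$-subgroup and one of its Levi $k$-subgroups. One has $P(\lambda) \cap P(-\lambda) = L(\lambda)$, and $U(\lambda)(k)$ acts simply transitively on the set of Levi $k$-subgroups of $P(\lambda)$.
\item[(D2)] Any two parabolic $k$-subgroups contain a common maximal split torus of $G$. They are therefore of the form $P(\lambda)$ and $P(\mu)$ for commuting cocharacters $\lambda$ and $\mu$.
\item[(D3)] Let $M \subset G$ be a smooth closed $k$-subgroup normalized by $\lambda$. Then $M \cap U(\lambda)$ is smooth, connected, and $k$-split unipotent, and its Lie algebra is the positive weight part of $\Lie(M)$. If $M$ is connected and solvable, then multiplication, in either order, identifies the product of the schemes $M \cap U(-\lambda)$ and $M \cap P(\lambda)$ with $M$.
\item[(D4)] Let $\lambda$ and $\mu$ commute, and let $\nu := n\lambda + \mu$ with $n$ sufficiently large. Then
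\[
P(\lambda) \cap P(\mu) \subset P(\nu) \subset P(\lambda), \qquad L(\nu) = L(\lambda) \cap L(\mu).
\]
Moreover, $c_\lambda$ carries $P(\lambda) \cap P(\mu)$ into $P(\mu)$, and $U(\nu)$ into $U(\mu)$.
\end{itemize}
To check (D4), embed $G$ in a general linear group in which $\lambda$ and $\mu$ are diagonal, and compare the signs of the weights of the matrix entries.

\begin{lemma}
\label{levitorsor}
Let $X \subset L(\lambda)$ be a closed $k$-subscheme, and let $u \in U(\lambda)(k)$. Then $X \subset uL(\lambda)u^{-1}$ if and only if $u$ centralizes $X$. Consequently, $(Z(X) \cap U(\lambda))(k)$ acts simply transitively on the set of Levi $k$-subgroups of $P(\lambda)$ containing $X$.
\end{lemma}

\begin{proof}
Let $x$ be a point of $X$ with values in a $k$-algebra. If $u^{-1}xu$ lies in $L(\lambda)$, then it equals its image under $c_\lambda$, which is $x$. This proves one implication, and the other is clear. The last assertion follows from (D1).
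\end{proof}

\begin{lemma}
\label{commonlevi}
Let $X \subset G$ be $G$-cr over $k$, and let $P$ and $Q$ be parabolic $k$-subgroups containing $X$. Then there are commuting cocharacters $\alpha$ and $\beta$, both centralizing $X$, such that $P = P(\alpha)$ and $Q = P(\beta)$.
\end{lemma}

\begin{proof}
Write $P = P(\lambda)$ and $Q = P(\mu)$ as in (D2), and choose $\nu$ as in (D4). Then $X \subset P(\nu)$, so complete reducibility provides $u \in U(\nu)(k)$ with $X \subset uL(\nu)u^{-1}$. This element need not lie in $Q$, and the point is to replace it by one that does.

The group $U(\nu)$ is smooth, connected, solvable, and normalized by $\mu$. By (D3), we may write
\[
u = u_1u_2, \qquad u_1 \in (U(\nu) \cap P(\mu))(k), \quad u_2 \in (U(\nu) \cap U(-\mu))(k).
\]
In particular, $u_1 \in (P \cap Q)(k)$. Put $X_1 := u_1^{-1}Xu_1$. Then $X_1 \subset P(\mu)$. Since $L(\nu) \subset L(\mu)$, we also have
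\begin{equation}
\label{commonlevieqn}
X_1 \subset u_2L(\nu)u_2^{-1} \subset P(-\mu).
\end{equation}
Hence $X_1 \subset L(\mu)$. The homomorphism $c_{-\mu}$ is therefore the identity on both $X_1$ and $L(\nu)$, and it kills $u_2$. Applying it to (\ref{commonlevieqn}), we obtain $X_1 \subset L(\nu) = L(\lambda) \cap L(\mu)$. Thus $\alpha := u_1\lambda u_1^{-1}$ and $\beta := u_1\mu u_1^{-1}$ have the required properties.
\end{proof}

For subgroups, the next lemma is due to Serre \cite[Props.\,2.5, 3.2]{serre}. We include a proof because we need it for subschemes.

\begin{lemma}
\label{levitransitive}
Let $L := L(\lambda)$, and let $X \subset L$ be a closed $k$-subscheme. Then $X$ is $G$-cr over $k$ if and only if it is $L$-cr over $k$.
\end{lemma}

\begin{proof}
Suppose that $X$ is $G$-cr over $k$, and that $X \subset L \cap P(\mu)$ for a cocharacter $\mu$ of $L$. With $\nu$ as in (D4), there is $u \in U(\nu)(k)$ such that $X \subset uL(\nu)u^{-1}$. Applying $c_\lambda$, we may replace $u$ by $c_\lambda(u) \in (L \cap U(\mu))(k)$. Then $uL(\nu)u^{-1}$ is a Levi $k$-subgroup of $L \cap P(\mu)$, as required.

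Conversely, suppose that $X$ is $L$-cr over $k$, and let $Q$ be a parabolic $k$-subgroup of $G$ containing $X$. By (D1) and (D2), applied to $P(\lambda)$ and $Q$, we have $Q = vP(\mu)v^{-1}$ for some $v \in U(\lambda)(k)$ and some cocharacter $\mu$ of $L$. Applying $c_\lambda$ to the containment $v^{-1}Xv \subset P(\lambda) \cap P(\mu)$ shows that $X \subset L \cap P(\mu)$. After conjugating $\mu$ by a $k$-point of $L \cap U(\mu)$, which does not change $P(\mu)$, we may therefore assume that $X \subset L(\mu)$.

By (D3), $v = v_2v_1$ with $v_2 \in U(-\mu)(k)$ and $v_1 \in P(\mu)(k)$. Then $Q = v_2P(\mu)v_2^{-1}$, so
\[
v_2^{-1}Xv_2 \subset P(\mu) \cap P(-\mu) = L(\mu).
\]
Thus $X$ lies in the Levi $k$-subgroup $v_2L(\mu)v_2^{-1}$ of $Q$.
\end{proof}

\section{Symmetry of the centralizer}
\label{symmetrysection}

In this section we prove Proposition \ref{symmetryintro}, and then put it in the form in which it will be applied.

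\begin{proof}[Proof of Proposition $\ref{symmetryintro}$]
Write $Z := Z(X)$. Since we may exchange $\lambda$ and $-\lambda$, it is enough to assume that $Z \cap U(-\lambda) = 1$ and to prove that $Z \cap U(\lambda) = 1$. The latter group is $k$-split by (D3), so we need only show that each of its $k$-points $u$ is trivial.

The parabolic $k$-subgroups
\[
P := P(-\lambda), \qquad Q := uP(-\lambda)u^{-1}
\]
both contain $X$, because $\lambda$ and $u$ centralize $X$. Choose $\alpha$ and $\beta$ as in Lemma \ref{commonlevi}. By Lemma \ref{levitorsor} and our assumption, $P$ has only one Levi $k$-subgroup containing $X$. Hence $L(\alpha) = L(\lambda)$. Since $\beta$ commutes with $\alpha$, it takes values in $L(\lambda)$. That is, $\lambda$ commutes with $\beta$, so the image $T$ of $\lambda$ lies in $L(\beta) \subset Q$. It follows that
\[
u^{-1}Tu \subset P(-\lambda) \cap P(\lambda) = L(\lambda).
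\]
By Lemma \ref{levitorsor}, applied to $T$, the element $u$ centralizes $T$. Therefore $u \in L(\lambda) \cap U(\lambda) = 1$.
\end{proof}

\begin{corollary}
\label{uniquelevi}
Let $X \subset G$ be $G$-cr over $k$, and let $P$ be a parabolic $k$-subgroup containing both $X$ and $Z(X)$. Then $P$ has exactly one Levi $k$-subgroup $L$ containing $X$, and every element of $P(k)$ that normalizes $X$ lies in $L(k)$.
\end{corollary}

\begin{proof}
By complete reducibility, $P = P(\lambda)$ for a cocharacter $\lambda$ centralizing $X$. We have
\[
Z(X) \cap U(-\lambda) \subset P(\lambda) \cap U(-\lambda) = 1.
\]
Proposition \ref{symmetryintro} gives $Z(X) \cap U(\lambda) = 1$, and the uniqueness of $L = L(\lambda)$ follows from Lemma \ref{levitorsor}. An element of $P(k)$ that normalizes $X$ must then normalize $L$. Its component in $U(\lambda)(k)$ is thus trivial, by (D1).
\end{proof}

\section{Separable extensions and normal subgroups}
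\label{centresection}

Corollary \ref{uniquelevi} concerns parabolic subgroups that contain the given group as well as its centralizer. In this section we supply the tools for passing to those that contain the centralizer alone, and for moving between $k$ and $k_s$. For smooth subgroups these results are known, and the proof of Lemma \ref{normallemma} follows the arguments of \cite[Prop.\,2.11]{serre} and \cite{bmr10}.

\begin{lemma}
\label{descent}
Let $X \subset G$ be a closed $k$-subscheme. If $X_{k_s}$ is $G$-cr over $k_s$, then $X$ is $G$-cr over $k$.
\end{lemma}

\begin{proof}
Let $P \supset X$ be a parabolic $k$-subgroup, with unipotent radical $U$, and put $V := Z(X) \cap U$. Over $k_s$, we may write $P = P(\lambda)$ with $\lambda$ centralizing $X$. By (D3), $V_{k_s}$ is split unipotent, so $V$ is split over $k$ \cite[Thm.\,B.3.4]{cgp}. By Lemma \ref{levitorsor}, the Levi $k_s$-subgroups of $P$ containing $X$ form a torsor under $V(k_s)$, compatibly with the action of $\Gal(k_s/k)$. As ${\rm{H}}^1(k, V) = 1$, one of them is Galois-stable, and it descends to $k$.
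\end{proof}

We will use the following theorem, which was conjectured by Tits.

\begin{theorem}[Centre theorem, {\cite{muhlherrtits, leebramos, ramos}}]
\label{centretheorem}
Let $\Delta$ be the spherical building of a connected reductive group over a field, and let $\Sigma \subset \Delta$ be a convex subcomplex. If some simplex of $\Sigma$ has no opposite in $\Sigma$, then $\Sigma$ contains a nonempty simplex that is stable under every automorphism of $\Delta$ preserving $\Sigma$.
\end{theorem}

Below, $X \cup H$ denotes the scheme-theoretic union.

\begin{lemma}
\label{normallemma}
Let $X \subset G$ be a closed $k$-subscheme, and let $H \subset G$ be a smooth closed $k$-subgroup such that $H(k_s)$ normalizes $X_{k_s}$. If $X \cup H$ is $G$-cr over $k$, then $X$ is $G$-cr over both $k_s$ and $k$.
\end{lemma}

\begin{proof}
Among the groups $L(\lambda)$ containing $X \cup H$, choose one, $L$, of least dimension. By Lemma \ref{levitransitive}, $X \cup H$ is $L$-cr over $k$. The minimality of $L$, together with (D4), then shows that $X \cup H$ lies in no proper parabolic $k$-subgroup of $L$.

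Let $\Sigma$ be the subcomplex of the building of $L_{k_s}$ formed by the parabolic subgroups containing $X_{k_s}$. It is convex, because $P(\lambda) \cap P(\mu) \subset P(m\lambda + n\mu)$ for commuting cocharacters $\lambda, \mu$ and integers $m, n \geq 0$. It is preserved by $H(k_s)$ and by $\Gal(k_s/k)$.

Suppose that $X$ is not $L$-cr over $k_s$. Since two opposite parabolic subgroups meet in a Levi subgroup of each, some simplex of $\Sigma$ has no opposite in $\Sigma$. Theorem \ref{centretheorem} then yields a proper parabolic subgroup of $L_{k_s}$ that contains $X_{k_s}$, is Galois-stable, and is normalized by $H(k_s)$. It descends to $k$. It contains $H$, because parabolic subgroups are their own normalizers and $H(k_s)$ is schematically dense in $H$. This is a contradiction.

Hence $X$ is $L$-cr over $k_s$, and we conclude by Lemmas \ref{levitransitive} and \ref{descent}.
\end{proof}

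Taking $H = 1$ in Lemma \ref{normallemma} and combining it with Lemma \ref{descent}, we obtain the following.

\begin{corollary}
\label{separable}
A closed $k$-subscheme of $G$ is $G$-cr over $k$ if and only if it is $G$-cr over $k_s$.
\end{corollary}

\section{The smooth centralizer and normalizer}
\label{proofsection}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem $\ref{maintheorem}$]
The converse assertion is Lemma \ref{normallemma}, applied to the subscheme $H$ and the smooth group $N(H)$. Assume from now on that $H$ is $G$-cr over $k$, and write $Z := Z(H)$.

The formation of $Z$, of $N(H)$, and of the $k$-unipotent radical commutes with separable extension, and woundness is insensitive to such extension \cite[Prop.\,1.1.9, Prop.\,B.3.2, Lem.\,C.4.1]{cgp}. By Corollary \ref{separable}, we may therefore assume that $k = k_s$. Rational points are then schematically dense in every smooth $k$-group.

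Let $M \subset N(H)$ be a smooth closed $k$-subgroup containing $Z$. We claim that $M \cup H$ is $G$-cr over $k$. Indeed, let $P$ be a parabolic $k$-subgroup containing $M \cup H$. By Corollary \ref{uniquelevi}, $P$ has a Levi $k$-subgroup that contains $H$ and $M(k)$, hence also $M$. This proves the claim.

When $M \supset H$, the claim is assertion (ii). When $M = Z$, it says that $Z \cup H$ is $G$-cr over $k$. Since $H$ normalizes $Z$, assertion (i) follows from Lemma \ref{normallemma}.

For (iii), let $V$ be the maximal split smooth connected subgroup of the $k$-unipotent radical of $Z^0$. The quotient of that radical by $V$ is wound \cite[Thm.\,B.3.4]{cgp}, so we must show that $V = 1$. The group $Z(k)$ normalizes $V$, so (i) and Lemma \ref{normallemma} show that $V$ is $G$-cr over $k$. Being split solvable, $V$ fixes a $k$-point of the flag variety of $G$ \cite[Prop.\,15.2]{borel}; that is, it lies in a Borel $k$-subgroup. By complete reducibility it lies in a torus, so it is trivial.
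\end{proof}

\section{The geometric centralizer}
\label{geometricsection}

In this section we prove Theorem \ref{geometrictheorem}. What is needed is an analogue of Proposition \ref{symmetryintro} for $\kbar$-points, which we first establish for maximal parabolic subgroups. We will use the theorem of Bate, Martin, R\"ohrle, and Tange that, in characteristic zero or in very good characteristic, the scheme-theoretic centralizer of a smooth closed subgroup of a connected reductive group is smooth \cite[Thm.\,1.2]{bmrt}.

\begin{lemma}
\label{rankone}
Let $k$ be separably closed, and let $G$ be adjoint simple. If $G$ is of exceptional type, assume that the characteristic is not bad for $G$. Let $P(\lambda)$ be a maximal proper parabolic subgroup, and let $H \subset L(\lambda)$ be a smooth closed $k$-subgroup lying in no proper parabolic $k$-subgroup of $L(\lambda)$. If $H$ centralizes a nontrivial element of $U(\lambda)(\kbar)$, then it centralizes a nontrivial element of $U(-\lambda)(\kbar)$.
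\end{lemma}

\begin{proof}
By Lemma \ref{levitransitive}, $H$ is $G$-cr over $k$. If $Z_G(H) \cap U(\lambda)$ is smooth, then it equals $Z(H) \cap U(\lambda)$, and the lemma follows from Proposition \ref{symmetryintro}. This smoothness holds in type A, where $U(\lambda)$ is a vector group on which $L(\lambda)$ acts linearly. In the other types, it holds by \cite[Thm.\,1.2]{bmrt} and (D3) unless the characteristic is bad. We are left with types B, C, and D in characteristic $2$.

Realize $G$ as the identity component of the projective similitude group of a space $V$ carrying either a symplectic form $b$ or a non-degenerate quadratic form $q$ with polar form $b$. Call a subspace {\em singular} if $b$ vanishes on it and, in the quadratic case, $q$ does too. The cocharacter $\lambda$ corresponds to a decomposition
\[
V = W \oplus V_0 \oplus W',
\]
where $W$ and $W'$ are singular subspaces in duality under $b$, and $V_0$ is the orthogonal complement of their sum. The groups $P(\lambda)$ and $P(-\lambda)$ are the stabilizers of $W$ and $W'$. In type D, maximality implies that $\dim V_0 \neq 2$.

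Let $\Gamma$ be the group of similitudes of $V$ over $k$ whose classes lie in $H(k)$, and let $\chi\colon \Gamma \to k^{\times}$ be the multiplier. Then $W' \simeq W^* \otimes \chi$. Our hypothesis on $H$ implies that $W$ and $W'$ are simple $k[\Gamma]$-modules, and that $V_0$ has no nonzero singular submodule.

Suppose first that there is a $\Gamma$-isomorphism $\phi\colon W \to W'$. Define $\psi\colon W' \to W$ by the rule $b(\phi(w), \psi(w')) = b(w, w')$. Then $\phi \oplus 1 \oplus \psi$ is an isometry of $V$ that commutes with $\Gamma$ and exchanges $W$ and $W'$. It induces an automorphism of $G$ that fixes $H$ pointwise and exchanges $U(\lambda)$ and $U(-\lambda)$. The lemma follows in this case.

Now suppose that $W \not\simeq W'$. We claim that
\begin{equation}
\label{rankoneeqn}
\Hom_{\Gamma}(W', V_0) = 0.
\end{equation}
If not, then $V_0$ has a submodule $W_1 \simeq W'$. The form $b$ induces a $\Gamma$-map $W_1 \to W_1^* \otimes \chi \simeq W$, which must vanish. In the symplectic case $W_1$ is then singular, a contradiction.

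In the quadratic case, $q$ is additive on $W_1$. Its zeroes form a singular submodule, so $q$ is injective on $W_1$. The map $w \mapsto q(w)^{1/2}$ is therefore a $k$-linear embedding $W_1 \hookrightarrow k^{1/2}$, under which $\gamma \in \Gamma$ acts as multiplication by $\chi(\gamma)^{1/2}$. Let $E \subset k^{1/2}$ be the field generated over $k$ by these square roots. Since $W_1$ is simple, it is one-dimensional over $E$. Its $k$-linear dual is again one-dimensional over $E$, with $\gamma$ acting by $\chi(\gamma)^{-1/2}$. Hence $W \simeq W_1^* \otimes \chi \simeq W_1 \simeq W'$, again a contradiction. This proves (\ref{rankoneeqn}).

An element of $U(\lambda)(\kbar)$ centralized by $H$ lifts uniquely to a unipotent isometry $u$ of $V_{\kbar}$, and by uniqueness $u$ commutes with $\Gamma$. The restriction of $u - 1$ to $W'_{\kbar}$ is a $\Gamma$-map into $(W \oplus V_0)_{\kbar}$. The formation of $\Hom_\Gamma$ commutes with scalar extension, so this map vanishes by (\ref{rankoneeqn}) and the assumption $W \not\simeq W'$. Thus the given element also lies in $P(-\lambda)$, and so it is trivial. The lemma therefore holds vacuously in this case.
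\end{proof}

\begin{proposition}
\label{geometricsymmetry}
Let $k$ be separably closed, let $G$ and $H$ be as in Theorem $\ref{geometrictheorem}$, and let $\lambda$ be a cocharacter of $Z(H)$. If $H$ centralizes a nontrivial element of $U(\lambda)(\kbar)$, then it centralizes a nontrivial element of $U(-\lambda)(\kbar)$.
\end{proposition}

\begin{proof}
Let $S$ be a maximal torus of $Z(H)$ containing the image of $\lambda$, and put $L := Z_G(S)$. Any cocharacter of $L$ that centralizes $H$ takes values in $S$, by maximality. It follows that $S$ is the maximal central torus of $L$. Since $H$ is $L$-cr over $k$ by Lemma \ref{levitransitive}, it also follows that $H$ lies in no proper parabolic $k$-subgroup of $L$.

Let $C := (Z_G(H)_{\kbar})_{\red}$, a smooth $\kbar$-group containing $S_{\kbar}$. By hypothesis and (D3), $S$ has a weight $a$ on $\Lie(C)$ with $\langle a, \lambda \rangle > 0$. Let $S_a$ be the subtorus $(\ker a)^0_{\red}$ of codimension one in $S$, and let $M := Z_G(S_a)$. The group $C \cap M_{\kbar}$ is the centralizer of a torus in $C$. It is therefore smooth, and its Lie algebra contains the $a$-weight space of $\Lie(C)$. By (D3) again, $H$ centralizes a nontrivial element of $(M \cap U(\lambda))(\kbar)$.

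The maximal central torus of $M$ is $S_a$, and $M \cap L(\lambda) = L$. Hence $M \cap P(\lambda)$ is a maximal proper parabolic subgroup of $M$. In particular, $\lambda$ has nontrivial image in exactly one simple factor $G'$ of the adjoint group of $M$. The map $M \to G'$ identifies $M \cap U(\pm\lambda)$ with the corresponding subgroups of $G'$, and the image of $H$ lies in no proper parabolic $k$-subgroup of the image of $L$. The hypothesis on the characteristic passes from $G$ to its Levi subgroup $M$. Lemma \ref{rankone}, applied to $G'$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{geometrictheorem}$]
Put $X := Z_G(H)_{\red}$. Its formation commutes with separable extension, so by Corollary \ref{separable} we may assume that $k = k_s$. As $H(k)$ normalizes $X$, Lemma \ref{normallemma} reduces us to showing that $X \cup H$ is $G$-cr over $k$.

Let $P$ be a parabolic $k$-subgroup containing $X \cup H$, and write $P = P(\lambda)$ with $\lambda$ centralizing $H$. Since $X \subset P(\lambda)$, no nontrivial element of $U(-\lambda)(\kbar)$ centralizes $H$. By Proposition \ref{geometricsymmetry}, the same holds for $U(\lambda)(\kbar)$.

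Let $x \in X(\kbar)$. Because $\lambda$ centralizes $H$, so does the limit $c_\lambda(x)$. Then $xc_\lambda(x)^{-1}$ is an element of $U(\lambda)(\kbar)$ centralizing $H$, and hence is trivial. Thus $X(\kbar) \subset L(\lambda)(\kbar)$. As $X$ is reduced, the Levi $k$-subgroup $L(\lambda)$ contains $X \cup H$.
\end{proof}

\appendix

\section{The smoothness hypothesis}
\label{hypsection}

The results of \S\S\ref{levisection}--\ref{symmetrysection} hold for arbitrary closed subschemes. The smoothness of $H$ enters Theorem \ref{maintheorem}(i) only through Lemma \ref{normallemma}, where we need $H$ to be determined by points that act on the building. The following example shows that the hypothesis is necessary.

Let $k$ be algebraically closed of characteristic $2$, and let $G := \PGL_2$. Consider the elements
\[
u_x := \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix} \in G(k) \quad (x \in k), \qquad
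g := \begin{pmatrix} 1 + \epsilon & 0 \\ \epsilon & 1 \end{pmatrix} \in G(k[\epsilon]/(\epsilon^2)).
\]
We have
\[
gu_x = \begin{pmatrix} 1 + \epsilon & (1 + \epsilon)x \\ \epsilon & 1 + \epsilon x \end{pmatrix}, \qquad
u_xg = \begin{pmatrix} 1 + \epsilon + \epsilon x & x \\ \epsilon & 1 \end{pmatrix}.
\]
If these matrices are proportional, then the ratio is $1 + \epsilon x$. Comparing entries, we find that $g$ and $u_x$ commute in $G$ if and only if $x^2 = x$.

Let $H$ be the scheme-theoretic centralizer of $u_1$, so that $H(k) = \{u_x \mid x \in k\}$. The only Borel subgroup containing $u_1$ is the upper triangular one, and it does not contain the point $g$ of $H$. Hence $H$ lies in no proper parabolic subgroup, and so it is $G$-cr over $k$. On the other hand, the computation above shows that $Z(H) = \{1, u_1\}$. This group lies in a Borel subgroup but in no torus, so it is not $G$-cr over $k$.

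\end{document}
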